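\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hp}{\widehat\psi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\sv}{\mathsf v}
\newcommand{\sd}{\mathsf d}

\title[Out-of-sample error estimation without convexity]{Out-of-sample error estimation without convexity:\\ a Stein formula for general estimators and its optimality}
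\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a single formula that estimates the out-of-sample error of a general estimator in high-dimensional linear regression. The estimator need not solve an optimization problem, and the noise is arbitrary. The design may have any known density whose negative logarithm has Hessian bounded from above. The formula uses the fit and its derivative under one family of rank-one perturbations of the design. When $p=O(n)$ its error is of order $(1+\cL)/\sqrt n$, where $\cL$ measures the size of this derivative. A finite-difference version applies to every bounded measurable estimator.

We prove that the dependence on $\cL$ cannot be improved by any procedure. In the Gaussian linear model the minimax mean squared error is of exact order $\cL^2/n$, for $\cL$ up to $n^{1/4}$ for bounded estimators, and up to any power of $n$ below $n^{1/2}$ under a suitable moment bound. For Gaussian designs, a second formula extends the relative error bounds and the de-biasing theory of convex $M$-estimators to all Lipschitz estimators that satisfy a derivative bound.

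\smallskip\noindent\emph{Keywords:} out-of-sample error estimation, Stein's formula, stability, non-convex estimators, non-Gaussian design, minimax lower bound.
\end{abstract}
\maketitle

\section{Introduction}

We observe $(y,X)$ in the linear model
\begin{equation}\label{LM}
y=X\beta+\ep .
\end{equation}
The matrix $X\in\R^{n\times p}$ has iid rows $x_i$ with $\E[x_ix_i^\top]=\Sigma$, and $\ep$ is independent of $X$. The entries of $\ep$ may be dependent, have no moments, or contain gross errors. An estimator $\hb=\hb(y,X)$ is fitted on all $n$ observations. From these same observations we wish to estimate its out-of-sample error
\begin{equation}\label{target}
R=\|\Sigma^{1/2}(\hb-\beta)\|^2 .
\end{equation}
The regime of main interest is $p\asymp n$, where $R$ is typically of constant order and the training error is a poor guide to it.

Bellec \cite{B20} solved this problem at the rate $n^{-1/2}$ for Gaussian designs and $M$-estimators
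\begin{equation}\label{Mest}
\hb\in\mathop{\rm arg\,min}_{b\in\R^p}\ \frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b)
\end{equation}
with convex $\rho$ and $g$, under strong convexity or sparsity conditions. His estimate generalizes earlier ones for the Lasso \cite{BEM} and for $\hb=0$ \cite{Dicker}. It is derived from the optimality conditions of \eqref{Mest}, which relate the derivatives of $\hb$ in $X$ to its derivatives in $y$. Later work treats other structured families, each with its own correction. These include single-index models \cite{Bobs}, a fixed number of proximal gradient steps \cite{BT} and primal--dual iterations \cite{TB}. Approximate leave-one-out cross-validation \cite{RM,BI,BII} is likewise built from the objective function. Exact leave-one-out cross-validation needs no such structure and is accurate for stable algorithms \cite{KR,KKV}, but it requires $n$ fits.

This leaves two questions. Is there one formula, computed from one fit, that works whatever the algorithm and beyond Gaussian designs? And as the algorithm becomes less stable, what is the best accuracy that any method can reach? Existing lower bounds concern cross-validation itself \cite{KR,NUW}, distribution-free settings \cite{GNSW,LB}, or sparse estimators \cite{CG}. They do not answer the second question when the law of the design is known.

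\paragraph{Contributions.}
Take $\Sigma=I_p$ and let $S$ be the matrix whose rows are the scores of the $x_i$, so that $S=X$ for Gaussian designs. Put $\xi_i=\tanh(y_i)$ and let $J$ be the Jacobian at $v=0$ of $v\mapsto\hb(y,X+\xi v^\top)$. Our starting point is the approximation
\[
\hb^\top\beta\ \approx\ \frac{\xi^\top S\hb-\Tr J}{\sum_{i=1}^n\tanh'(y_i)} .
\]
It gives an estimate of $R=\|\hb\|^2-2\hb^\top\beta+\|\beta\|^2$. We prove the following.
\begin{enumerate}
\item The approximation holds with error of order $(1+\cL)/\sqrt n$, where $\cL^2=\E\|J\|_F^2/n$, with no restriction on $p$ (Theorem~\ref{thm:main}). Of the $np$ directions in which $X$ can be perturbed, only $p$ matter, and no regularity in $y$ is needed. The design can be heavy-tailed or a mixture, and leverages need not concentrate. Corollary~\ref{cor:rough} removes differentiability.
\item The rate is minimax optimal (Theorem~\ref{thm:minimax}). The lower bound holds against all procedures, including those that know the algorithm, the distributions of design and noise, and a prior from which $\beta$ is drawn.
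\item For Gaussian designs, the relative error bound of \cite{B20} and the de-biasing of \cite{BZ23} need no convexity or optimality conditions, only a bound on derivatives (Theorem~\ref{thm:gauss}). The generalization error can also be estimated in multi-index models with unknown link (Theorem~\ref{thm:index}).
\end{enumerate}

The ingredients have precedents. Integration by parts is the basis of Stein's unbiased risk estimate \cite{Stein} and of its variance formula \cite{BZ21}. Identifying $\beta$ through the score of the design is the idea of average derivative estimation \cite{HS}. Conditioning on the index and the response appears in \cite{Bobs,BI}, and the resampling of $X^\top y$ used in genetics is related \cite{SHJZ}. Closest to our formula are \cite{BI,TB}. For their Gaussian designs, these papers correct each fitted value $x_i^\top\hb$ by a divergence in $x_i$ and compare the result with a leave-one-out fit. Our numerator is a weighted sum of such corrections. We take the sum first and then integrate by parts once, which dispenses with leave-one-out fits and with any structure on $\hb$.

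The results have limits. The law of the design must be known, as in \cite{B20}. The lower bound is for mean squared error and says nothing about rates in probability. For bounded estimators with $\cL$ larger than $n^{1/4}$, we do not determine the minimax rate.

\paragraph{Organization.}
Section~\ref{sec:main} states the main results and proves the upper bounds. Section~\ref{sec:gauss} treats Gaussian designs. Section~\ref{sec:ineq} proves the two inequalities on which the upper bounds rest, and Section~\ref{sec:lower} proves the lower bound.

\paragraph{Notation.}
The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$. For a random vector $U$ we write $\|U\|_{L^k}=(\E\|U\|^k)^{1/k}$, the essential supremum if $k=\infty$. The letters $c,C$ denote positive constants that are absolute unless arguments are shown. The index $i$ runs over $1,\dots,n$ and $j$ over $1,\dots,p$.

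\section{Main result}\label{sec:main}

Replacing $(X,\beta,\hb)$ by $(X\Sigma^{-1/2},\Sigma^{1/2}\beta,\Sigma^{1/2}\hb)$ changes neither $y$ nor $R$. We therefore take $\Sigma=I_p$ throughout.

\subsection{Assumptions}

\begin{assumption}[Distribution]\label{as:design}
The rows $x_i$ are iid with $\E[x_ix_i^\top]=I_p$ and density $e^{-V}$, where $V$ is twice continuously differentiable and $\nabla^2V\preceq\kappa I_p$ everywhere. The noise $\ep$ is independent of $X$.
\end{assumption}

We write $s_i=\nabla V(x_i)$ and let $S\in\R^{n\times p}$ have rows $s_i$. The standard Gaussian law has $\kappa=1$ and $S=X$. The Hessian is not bounded from below, so log-concavity is not required. Independent logistic or Student coordinates with unit variance are allowed. So is $x_i=x_i^0+\tau z_i$ with $z_i$ standard normal and $x_i^0$ independent of $z_i$ and otherwise arbitrary, because then $\nabla^2V(x)=\tau^{-2}I_p-\tau^{-4}\mathrm{Cov}(x_i^0\mid x_i=x)$. This covers Gaussian mixtures with any number of components and covariances bounded from below, as well as Gaussian scale mixtures with scale bounded from below.

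Fix a continuously differentiable $\varphi:\R\to[-1,1]$ with $0<\varphi'\le1$, for instance $\varphi=\tanh$, and set
\[
\xi=(\varphi(y_1),\dots,\varphi(y_n))^\top,\qquad T=\sum_i\varphi'(y_i)\in(0,n].
\]

\begin{assumption}[Estimator]\label{as:est}
The map $\hb$ is Borel. For every $(y,X)$ the map $v\mapsto\hb(y,X+\xi v^\top)$ is locally Lipschitz on $\R^p$, and it is differentiable at $v=0$ almost surely.
\end{assumption}

If $\ep$ has a density, the last condition follows from the others by the theorems of Rademacher and Fubini. Randomized estimators are handled by conditioning on their seed.

\subsection{Jacobian of $\hb$ at the observed data}
Define
\begin{equation}\label{J}
J=\frac{\partial}{\partial v}\hb(y,X+\xi v^\top)\Big|_{v=0}\in\R^{p\times p},
\qquad \cL=\Big(\frac1n\E\|J\|_F^2\Big)^{1/2}.
\end{equation}
We call $\cL$ the \emph{instability} of $\hb$. If $\hb$ is differentiable in $X$ then $J=\sum_i\xi_i\,\partial\hb/\partial x_i$, and hence $\cL^2\le\E\sum_{ij}\|\partial\hb/\partial x_{ij}\|^2$.

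Only the trace of $J$ is needed. For an independent $z\sim N(0,I_p)$, the quantity $z^\top Jz$ is conditionally unbiased for $\Tr J$, with variance at most $2\|J\|_F^2$ \cite{Girard}. Using it in place of $\Tr J$ changes only the constants in Theorem~\ref{thm:main}. So one directional derivative of the algorithm is enough.

\subsection{Main result}
Our estimates of $\hb^\top\beta$, $\|\beta\|^2$ and $R$ are
\begin{equation}\label{hatR}
\widehat C=\frac{\xi^\top S\hb-\Tr J}{T},\qquad
\widehat N=\frac{\|S^\top\xi\|^2-\sum_i\xi_i^2\|s_i\|^2}{T^2},\qquad
\widehat R=\|\hb\|^2-2\widehat C+\widehat N .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:design} and \ref{as:est} hold, let $k\in(2,\infty]$ and put $K=(\kappa+\|\beta\|^2)^{1/2}$. For all $n$ and $p$,
\begin{align}
\Big\|\frac Tn\big(\widehat C-\hb^\top\beta\big)\Big\|_{L^2}&\le\frac{2\cL+C(k)K\|\hb\|_{L^k}}{\sqrt n},\label{boundC}\\
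\Big\|\frac{T^2}{n^2}\big(\widehat N-\|\beta\|^2\big)\Big\|_{L^2}&\le K^2\Big(\frac5{\sqrt n}+\frac{\sqrt{2p}}n\Big).\label{boundN}
\end{align}
In particular, if $p\le\gamma n$ then
\[
\Big\|\frac{T^2}{n^2}(\widehat R-R)\Big\|_{L^2}\le C(k,\gamma)\,\frac{\cL+K\|\hb\|_{L^k}+K^2}{\sqrt n}.
\]
\end{theorem}

The dimension enters explicitly only through $\widehat N$, a U-statistic of the type used in \cite{Dicker}. It does not involve $\hb$ and cancels when two estimators are compared.

The factor $T/n$ does not involve $\hb$ either. Suppose that $\|\beta\|$ is bounded and that a fixed fraction of the $\ep_i$ lie in a bounded interval. Since $\P(|x_i^\top\beta|\le2\|\beta\|)\ge3/4$, Hoeffding's inequality shows that $T/n$ exceeds a positive constant except with exponentially small probability. The analogous factor in \cite{B20} depends on the estimator and vanishes when it interpolates the data.

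\subsection{Examples}\label{sec:ex}

\subsubsection{Convex $M$-estimators}
Let $\psi=\rho'$ be $1$-Lipschitz, let $g$ be $\mu$-strongly convex, and put $\hp=\psi(y-X\hb)$. Let $\Delta b$ and $\Delta\psi$ be the changes in $\hb$ and $\hp$ when $X$ becomes $X+\xi v^\top$. The deterministic inequality of \cite[Proposition 4.2]{B20} reads
\[
n\mu\|\Delta b\|^2+\|\Delta\psi\|^2\le(v^\top\Delta b)\,\xi^\top\hp-(v^\top\hb)\,\xi^\top\Delta\psi .
\]
The last term is at most $\|\Delta\psi\|^2+n\|v\|^2\|\hb\|^2/4$. Solving for $\|\Delta b\|$ gives
\[
\|J\|_{op}\le\frac{\|\hp\|}{\mu\sqrt n}+\frac{\|\hb\|}{2\sqrt\mu},
\qquad
\cL\le\sqrt{\frac pn}\,\Big(\frac{\|\hp\|_{L^2}}{\mu\sqrt n}+\frac{\|\hb\|_{L^2}}{2\sqrt\mu}\Big).
\]
So Theorem~\ref{thm:main} gives the rate $n^{-1/2}$ for non-smooth and non-separable penalties under every design in Assumption~\ref{as:design}, as soon as $p/n$, $\|\hp\|_{L^2}/\sqrt n$ and $\|\hb\|_{L^k}$ are bounded.

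\subsubsection{Non-convex iterations}
Let $b^0=0$ and $b^{t+1}=\Phi_t(b^t+X^\top\psi(y-Xb^t)/n)$. Assume that $\psi$ is $1$-Lipschitz and bounded by $1$, and that $\Phi_t$ is $\ell$-Lipschitz with $\Phi_t(0)=0$. Thus $\psi$ may be redescending and $\Phi_t$ may be a neural network. With $a=\|X\|_{op}/\sqrt n$, the Jacobians $J_t$ of $b^t$ satisfy
\[
\|b^{t+1}\|\le\ell(\|b^t\|+a),\qquad
\|J_{t+1}\|_{op}\le\ell\big((1+a^2)\|J_t\|_{op}+1+a\|b^t\|\big).
\]
Hence $\cL=O(1)$ for fixed $t$ if $p=O(n)$ and $a$ has bounded moments.

\subsubsection{Nonlinear predictors}
Let an algorithm return a function $\widehat f$, and let $\E_x$ integrate over a fresh covariate. With $u=\E_x[x\widehat f(x)]$,
\[
\E_x(\widehat f(x)-x^\top\beta)^2=\E_x\widehat f(x)^2-2u^\top\beta+\|\beta\|^2 .
\]
The first term and $u$ are known, so Theorem~\ref{thm:main} applied to $u$ estimates the error of $\widehat f$. The map $\widehat f\mapsto u$ is a contraction from $L^2(e^{-V})$ to $\R^p$, so $u$ is at least as stable as $\widehat f$.

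\subsection{Estimators without derivatives}
Let $z\sim N(0,I_p)$ be independent of the data and let $\E_z$ integrate over $z$ only. Put $\hb^z=\hb(y,X+\xi z^\top/n)$ and
\[
\widehat C_*=\frac1T\,\E_z\big[(S^\top\xi-nz)^\top\hb^z\big],\qquad \Delta=\|\hb^z-\hb\|_{L^2}.
\]
This is a design analogue of the coupled bootstrap \cite{OLT}. The perturbation has rank one and entries of order $1/n$.

\begin{corollary}\label{cor:rough}
Let Assumption~\ref{as:design} hold and let $\hb$ be any Borel map with $\|\hb\|\le B$. Then
\[
\Big\|\frac Tn\big(\widehat C_*-\hb^\top\beta\big)\Big\|_{L^2}\le\frac{CKB}{\sqrt n}+(2+\|\beta\|)\Delta .
\]
\end{corollary}

\begin{proof}
The estimator $\bar\beta=\E_z\hb^z$ is bounded by $B$. The map $v\mapsto\bar\beta(y,X+\xi v^\top)$ is a Gaussian convolution, so it is smooth, with Jacobian $\bar J=n\E_z[(\hb^z-\hb)z^\top]$. Therefore $\widehat C_*$ is the estimate \eqref{hatR} for $\bar\beta$. Bessel's inequality gives $\|\bar J\|_F^2\le n^2\E_z\|\hb^z-\hb\|^2$, so the instability of $\bar\beta$ is at most $\sqrt n\,\Delta$. Apply \eqref{boundC} to $\bar\beta$ and use $\|\bar\beta-\hb\|_{L^2}\le\Delta$.
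\end{proof}

\subsection{Optimality}
Let $X$ and $\ep$ have iid $N(0,1)$ entries. For a prior $\pi$ on the unit ball, let $\E_\pi$ be the expectation when $\beta\sim\pi$. Define
\[
\mathfrak M_k(L)=\sup_{(\pi,\hb)}\ \inf_{\check R}\ \E_\pi(\check R-R)^2 .
\]
The supremum is over priors $\pi$ and estimators $\hb$ satisfying Assumption~\ref{as:est} such that
\[
\E_\pi\|\hb\|^k\le1\qquad\text{and}\qquad \E_\pi\|J\|_F^2\le nL^2 ,
\]
where the first condition means $\|\hb\|\le1$ if $k=\infty$. The infimum is over all functions of $(y,X)$, which may depend on $\pi$ and on the map $\hb$.

\begin{theorem}\label{thm:minimax}
Let $\gamma\ge1$, $n/\gamma\le p\le\gamma n$, $n\ge n_0(\gamma)$ and $k\in(2,\infty]$. For $1\le L\le n^{1/4+1/(2k)}$,
\[
c(\gamma)\,\frac{L^2}n\ \le\ \mathfrak M_k(L)\ \le\ C(\gamma,k,\varphi)\,\frac{L^2}n .
\]
The upper bound is attained by a truncation of $\widehat R$ that does not depend on $\pi$, $L$ or $k$.
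\end{theorem}

The term $\cL/\sqrt n$ in Theorem~\ref{thm:main} is therefore a feature of the problem. Neither cross-validation nor unlimited refitting can improve its order in the worst case. Taking $k=\infty$ and $L=n^{1/4}$ shows that there are smooth bounded estimators whose error cannot be estimated with root mean squared error $o(n^{-1/4})$. As $k$ decreases to $2$, the range of $L$ extends to every power of $n$ below $n^{1/2}$.

\subsection{Proof ingredients}
The first ingredient is a second moment inequality. For Gaussian densities it is due to Stein \cite{Stein}; see also \cite{BZ21}.

\begin{lemma}\label{lem:stein}
Let $U\in\R^m$ have density $e^{-W}$, with $W$ twice continuously differentiable and $\nabla^2W\preceq\kappa_0I_m$ for some $\kappa_0\ge0$. Let $F:\R^m\to\R^m$ be locally Lipschitz with $\E\|F(U)\|^2+\E\|\nabla F(U)\|_F^2<\infty$. Then $\delta(F)=\nabla W(U)^\top F(U)-\dv F(U)$ has mean zero and
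\[
\E\,\delta(F)^2\le\kappa_0\,\E\|F(U)\|^2+\E\|\nabla F(U)\|_F^2 .
\]
\end{lemma}

The second applies it to a single $p$-dimensional slice of the design. Moving $X$ along $\xi v^\top$ with $v\perp\beta$ leaves $y$ unchanged, and hence also $\xi$.

\begin{proposition}\label{prop:slice}
Let the rows of $X$ be as in Assumption~\ref{as:design}. Let $P$ be a deterministic orthogonal projection and $Q=I_p-P$. Suppose that $y$ is conditionally independent of $X$ given $XP$. Let $\xi\in\R^n$ be any Borel function of $y$, and let Assumption~\ref{as:est} and definition \eqref{J} be understood with this $\xi$. Then
\[
\E\big(\xi^\top SQ\hb-\Tr[QJ]\big)^2\le\kappa\,\E\big[\|\xi\|^2\|\hb\|^2\big]+\E\|J\|_F^2 .
\]
\end{proposition}

Both are proved in Section~\ref{sec:ineq}.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varphi_i'=\varphi'(y_i)$ and
\[
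\zeta_i=\xi_is_i-\varphi_i'\beta,\qquad\text{so that}\qquad S^\top\xi=T\beta+\sum_i\zeta_i .
\]
Given $\ep$, the $\zeta_i$ are independent. For a unit vector $e$, we have $e^\top\zeta_i=\delta(F)$ with $F(x)=\varphi(x^\top\beta+\ep_i)e$. Lemma~\ref{lem:stein} gives
\begin{equation}\label{zeta}
\E[\zeta_i\mid\ep]=0,\qquad\E[\zeta_i\zeta_i^\top\mid\ep]\preceq K^2I_p .
\end{equation}
We also need higher moments. Taylor's formula gives $V(x-t)\le V(x)-t^\top\nabla V(x)+\kappa\|t\|^2/2$, and integrating in $x$ yields $\E e^{t^\top s_i}\le e^{\kappa\|t\|^2/2}$. Since $|e^\top\zeta_i|\le|e^\top s_i|+\|\beta\|$, the Marcinkiewicz--Zygmund inequality applied conditionally on $\ep$ gives
\begin{equation}\label{MZ}
\Big\|\sum_ie^\top\zeta_i\Big\|_{L^q}\le C(q)K\sqrt n,\qquad 2\le q<\infty .
\end{equation}

Now let $e=\beta/\|\beta\|$, or any unit vector if $\beta=0$. Put $P=ee^\top$ and $Q=I_p-P$. As $P\beta=\beta$,
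\[
T\big(\widehat C-\hb^\top\beta\big)=\big(\xi^\top SQ\hb-\Tr[QJ]\big)-e^\top Je+(e^\top\hb)\sum_ie^\top\zeta_i .
\]
The response is a function of $(XP,\ep)$, so Proposition~\ref{prop:slice} applies. Since $\|\xi\|^2\le n$, the first term has $L^2$ norm at most $\sqrt n(\sqrt\kappa\|\hb\|_{L^2}+\cL)$. The second has $L^2$ norm at most $\sqrt n\cL$. For the third, use H\"older's inequality and \eqref{MZ} with $1/q=1/2-1/k$. This proves \eqref{boundC}.

For \eqref{boundN}, expand $T^2\widehat N=\sum_{i\ne l}(\zeta_i+\varphi_i'\beta)^\top(\zeta_l+\varphi_l'\beta)$ to get
\[
T^2\big(\widehat N-\|\beta\|^2\big)=\sum_{i\ne l}\zeta_i^\top\zeta_l+2T\sum_i\beta^\top\zeta_i-2\sum_i\varphi_i'\,\beta^\top\zeta_i-\|\beta\|^2\sum_i(\varphi_i')^2 .
\]
By \eqref{zeta}, the terms $\zeta_i^\top\zeta_l$ with $i<l$ are uncorrelated and have second moment at most $pK^4$. Using $T\le n$ and $\|\beta\|\le K$, the four terms on the right have $L^2$ norms at most $\sqrt{2p}\,nK^2$, $2n^{3/2}K^2$, $2nK^2$ and $nK^2$. This proves \eqref{boundN}. The last claim follows because $T/n\le1$.
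\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
Each $y_i$ is centered normal with variance in $[1,2]$, so $\E\varphi'(y_i)\ge2\tau$ for some $\tau=\tau(\varphi)>0$. Hoeffding's inequality gives $\P(T<\tau n)\le e^{-2\tau^2n}$ for every $\beta$ in the unit ball. Let $\check R=\widehat R$ if $T\ge\tau n$, and $\check R=\|\hb\|^2$ otherwise.

On the first event, apply Theorem~\ref{thm:main} for each $\beta$, square, and integrate against $\pi$. By Jensen's inequality the contribution is at most $C(\gamma,k,\varphi)(L^2+1)/n$. On the second event $|\check R-R|\le2\|\hb\|+1$. By H\"older's inequality its contribution is at most $9e^{-2\tau^2n(1-2/k)}$.
\end{proof}

\section{Gaussian design}\label{sec:gauss}

In this section $X$ has iid $N(0,1)$ entries.

\subsection{Relative error and de-biasing}
The error in Theorem~\ref{thm:main} grows with $\|\beta\|$. The bound of \cite{B20} is instead relative to $R$ and to the size of the residuals. We now obtain a bound of that kind for general estimators, by using residuals as weights.

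Let $\ep$ be independent of $X$ and have a density. Let $\hb\in\R^p$ and $\hp\in\R^n$ be locally Lipschitz functions of $(y,X)$, and put
\[
h=\hb-\beta,\qquad D^2=\|h\|^2+\|\hp\|^2/n .
\]
We assume that, for almost every $\ep$, $D>0$ for all $X$. This holds for the natural choice $\hp=\psi(y-X\hb)$ if $\psi$ vanishes only at $0$. Introduce the operators
\[
\partial_{ij}=\frac\partial{\partial x_{ij}}+\beta_j\frac\partial{\partial y_i},\qquad
\widehat\partial_{ij}=\frac\partial{\partial x_{ij}}+\hb_j\frac\partial{\partial y_i}.
\]
The first is the derivative in $x_{ij}$ at fixed $\ep$. The second is observable, and so are
\[
\sv=\sum_i\frac{\partial\hp_i}{\partial y_i},\qquad
\sd=\sum_{ij}\hp_i\,\widehat\partial_{ij}\hb_j,\qquad
a_j=(X^\top\hp)_j-\sum_i\widehat\partial_{ij}\hp_i .
\]
Define the estimates
\begin{equation}\label{tildeR}
\widetilde R=\frac{\|a\|^2+2\sv\sd-p\|\hp\|^2}{\sv^2},\qquad\widetilde\beta=\hb+\frac a\sv .
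\end{equation}
The products $\sv^2\widetilde R$ and $\sv\widetilde\beta$ are read with denominators cleared. Stability is now measured by
\[
\Lambda=\max\Big\{1,\ \frac1D\Big(\sum_{ij}\|\partial_{ij}\hb\|^2+\frac1n\sum_{ij}\|\partial_{ij}\hp\|^2\Big)^{1/2},\ \Big\|\frac{\partial\hb}{\partial y}\Big\|_{op},\ \frac{|\sv|}n\Big\},
\qquad\lambda^2=\E\Lambda^2 .
\]

\begin{theorem}\label{thm:gauss}
In this setting, suppose that $\lambda<\infty$. Then
\begin{equation}\label{relative}
\E\Big[\frac{\sv^2}{n^2}\,\frac{|\widetilde R-R|}{D^2}\Big]\le C\lambda^2\,\frac{\sqrt{n+p}}n .
\end{equation}
Moreover, there are random variables $Z_1,\dots,Z_p$, each standard normal, such that
\begin{equation}\label{debias}
\frac1p\sum_j\E\,\frac{\big|\sv(\widetilde\beta_j-\beta_j)-\|\hp\|Z_j\big|}{\sqrt n\,D}\le\frac{4\lambda}{\sqrt p}.
\end{equation}
\end{theorem}

Suppose that $\lambda=O(1)$, $p\asymp n$ and $\|\hp\|\ge c\sqrt nD$. Then \eqref{debias} shows that $\widetilde\beta_j\pm1.96\|\hp\|/|\sv|$ has asymptotic coverage $95\%$ on average over $j$.

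For the $M$-estimator \eqref{Mest} with $\psi$ $1$-Lipschitz and $g$ $\mu$-strongly convex, the Lipschitz bounds of \cite[Section 4]{B20} give $\Lambda\le C(\mu,\gamma)$ when $p\le\gamma n$. By \cite[Lemma 2.6]{B20} there is a matrix $A$ with $\widehat\partial_{ij}\hb=Ae_j\hp_i$, where $e_j$ is the $j$th basis vector. Formula \eqref{tildeR} becomes
\[
\widetilde R=\sv^{-2}\Big\{\big\|X^\top\hp+A^\top X^\top\diag(\psi')\hp\big\|^2+(2\sv\Tr A-p)\|\hp\|^2\Big\}.
\]
The term involving $A^\top$ is of lower order, and $\sv\Tr A$ approximates the degrees of freedom \cite{BS}. Up to these two changes this is the estimate of \cite{B20}.

The proof uses the $\chi^2$ inequality of \cite[Theorem 7.2]{B20}. For $f:\R^{n\times p}\to\R^n$, let $\delta(f)\in\R^p$ have entries $\delta_j(f)=\sum_i(x_{ij}f_i-\partial_{ij}f_i)$. If $f$ is weakly differentiable, $\|f\|\le1$ and $\mathcal D=\E\sum_{ij}\|\partial_{ij}f\|^2$, the inequality states that
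\begin{equation}\label{chi2}
\E\big|\|\delta(f)\|^2-p\|f\|^2\big|\le C\sqrt{p(1+\mathcal D)}+C\mathcal D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
All integrations by parts are conditional on $\ep$. Because $(y,X)$ has a density, the chain rule defining $\partial_{ij}$ holds almost surely. For an $n\times p$ matrix field $F$, write $\delta(F)=\sum_{ij}(x_{ij}F_{ij}-\partial_{ij}F_{ij})$.

\emph{Algebra.} Since $\partial_{ij}=\widehat\partial_{ij}-h_j\,\partial/\partial y_i$,
\begin{equation}\label{alg1}
\delta(\hp)=a+\sv h=\sv(\widetilde\beta-\beta),\qquad
h^\top\delta(\hp)=\delta(\hp h^\top)+\sd-h^\top\frac{\partial\hb}{\partial y}\hp .
\end{equation}
Expanding $\|a\|^2=\|\delta(\hp)-\sv h\|^2$ gives
\begin{equation}\label{alg2}
\sv^2(\widetilde R-R)=\Big(\|\delta(\hp)\|^2-p\|\hp\|^2\Big)-2\sv\Big(\delta(\hp h^\top)-h^\top\frac{\partial\hb}{\partial y}\hp\Big).
\end{equation}

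\emph{Normalization.} Let $f=\hp/(\sqrt nD)$ and $\eta=h/D$, so that $(f,\eta)$ is a unit vector. Let $G$ be the matrix with entries $G_{ij}=\partial_{ij}\log D$. The map $w\mapsto w/\|w\|$ has derivative of norm at most $1/\|w\|$, as does $w\mapsto\log\|w\|$. Hence
\[
\sum_{ij}\big(\|\partial_{ij}f\|^2+\|\partial_{ij}\eta\|^2\big)\le\Lambda^2,\qquad\|G\|_F\le\Lambda .
\]
By the product rule,
\begin{equation}\label{prod}
\frac{\delta(\hp)}{\sqrt nD}=\delta(f)-G^\top f,\qquad
\frac{\delta(\hp h^\top)}{\sqrt nD^2}=\delta(f\eta^\top)-2f^\top G\eta .
\end{equation}
Lemma~\ref{lem:stein}, applied to each column of $X$ and then to all of $X$, gives $\E\|\delta(f)\|^2\le p+\lambda^2$ and $\E\,\delta(f\eta^\top)^2\le1+\lambda^2$.

\emph{Proof of \eqref{relative}.} By \eqref{chi2}, \eqref{prod} and the Cauchy--Schwarz inequality,
\[
\E\,\frac{\big|\|\delta(\hp)\|^2-p\|\hp\|^2\big|}{nD^2}\le C(\lambda\sqrt p+\lambda^2)+2\lambda\sqrt{p+\lambda^2}+\lambda^2\le C(\lambda\sqrt p+\lambda^2).
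\]
By \eqref{prod} and $\|\partial\hb/\partial y\|_{op}\le\Lambda$, the last bracket of \eqref{alg2} divided by $\sqrt nD^2$ has $L^2$ norm at most $C\lambda$. Also $\|\sv/n\|_{L^2}\le\lambda$. Dividing \eqref{alg2} by $n^2D^2$ and taking expectations proves \eqref{relative}.

\emph{Proof of \eqref{debias}.} Let $\E_j$ integrate over the $j$th column $X_j$ only, and put $\mathcal D_j=\E\sum_i\|\partial_{ij}f\|^2$. Then $X_j^\top\E_jf=\|\E_jf\|Z_j$ for a standard normal $Z_j$; take $Z_j=x_{1j}$ where $\E_jf=0$. Thus
\[
\delta_j(f)-\|f\|Z_j=\delta_j(f-\E_jf)+(\|\E_jf\|-\|f\|)Z_j .
\]
The Gaussian Poincar\'e inequality gives $\E\|f-\E_jf\|^2\le\mathcal D_j$. With Lemma~\ref{lem:stein}, the right side has $L^1$ norm at most $(\sqrt2+1)\mathcal D_j^{1/2}$. Now $\sum_j\mathcal D_j\le\lambda^2$ and $\E\|G^\top f\|^2\le\lambda^2$. So \eqref{debias} follows from \eqref{alg1}, \eqref{prod} and the Cauchy--Schwarz inequality over $j$.
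\end{proof}

\subsection{Generalization error outside the linear model}
Let $(x_i,y_i)$ be iid. Suppose that $y_i$ depends on $x_i$ only through $Px_i$, for an unknown orthogonal projection $P$ of rank $d\ge1$. Logistic regression is a case with $d=1$. The target is $\mathcal G=\E[(y_{new}-x_{new}^\top\hb)^2\mid y,X]$. Take $\xi=y$ in Assumption~\ref{as:est} and in \eqref{J}, and define
\[
\widehat{\mathcal G}=\frac{\|y\|^2}n-\frac2n\big(y^\top X\hb-\Tr J\big)+\|\hb\|^2 .
\]

\begin{theorem}\label{thm:index}
If Assumption~\ref{as:est} holds, $\|\hb\|\le B$ and $\E y_1^4\le\sigma^4$, then for all $n$ and $p$,
\[
\|\widehat{\mathcal G}-\mathcal G\|_{L^2}\le\frac{\sigma^2+C\sqrt d\,(\cL+\sigma B)}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
With $Q=I_p-P$, the vector $Qx_1$ is centered and independent of $y_1$. So $\theta=\E[y_1x_1]$ satisfies $P\theta=\theta$, and $\mathcal G=\E y_1^2-2\theta^\top\hb+\|\hb\|^2$. Write
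\[
y^\top X\hb-\Tr J-n\theta^\top\hb=\big(y^\top XQ\hb-\Tr[QJ]\big)-\Tr[PJ]+\hb^\top(PX^\top y-n\theta).
\]
By Proposition~\ref{prop:slice} the first term has $L^2$ norm at most $\sqrt n(\sigma B+\cL)$. Next, $|\Tr[PJ]|\le\sqrt d\|J\|_F$. Finally $\E\|PX^\top y-n\theta\|^2\le n\E[y_1^2\|Px_1\|^2]\le\sqrt3\,nd\sigma^2$. It remains to note that $\|y\|^2/n$ has variance at most $\sigma^4/n$.
\end{proof}

\section{Inequalities for functions of a random design}\label{sec:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
First let $F$ be smooth with compact support. Integration by parts gives $\E[\delta(F)u]=\E[F^\top\nabla u]$ for every $u$ of class $C^1$. Taking $u=1$ shows that $\E\,\delta(F)=0$. Taking $u=\delta(F)$ gives
\[
\E\,\delta(F)^2=\E[F^\top\nabla^2W\,F]+\sum_{a,b}\E\big[F_a(\partial_aF_b)\,\partial_bW-F_a\,\partial_a\partial_bF_b\big].
\]
Integrating the term containing $\partial_bW$ by parts cancels the second derivatives of $F$. What remains of the sum is $\sum_{a,b}\E[\partial_bF_a\,\partial_aF_b]$, which is at most $\E\|\nabla F\|_F^2$.

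For general $F$, truncation and mollification give smooth compactly supported $F_l$ with $F_l\to F$ and $\nabla F_l\to\nabla F$ in $L^2(e^{-W})$. Here we use that $e^{-W}$ is continuous and positive. By the inequality just proved, $\delta(F_l)$ is a Cauchy sequence in $L^2$. Along a subsequence it converges almost everywhere to $\delta(F)$. Both claims pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
We may assume that the right side is finite. Condition on $(XP,y)$. This fixes $\xi$, and if $\xi=0$ the quantity to be bounded vanishes. By conditional independence, $XQ$ has conditional density proportional to $\exp(-\sum_iV(x_i))$ on the space of matrices whose rows lie in the range of $Q$. Decompose
\[
X=X^0+\xi v^\top,\qquad v=QX^\top\xi/\|\xi\|^2 ,
\]
and condition on $X^0$ as well. For fixed $\xi$ this is a linear change of variables. So $v$ has conditional density proportional to $e^{-W}$ on the range of $Q$, where $W(v)=\sum_iV(x_i^0+\xi_iv)$. On this space,
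\[
\nabla W=QS^\top\xi,\qquad\nabla^2W=\sum_i\xi_i^2\,Q\nabla^2V(x_i)Q\preceq\kappa\|\xi\|^2Q .
\]
The field $F(v)=Q\hb(y,X^0+\xi v^\top)$ is locally Lipschitz, with Jacobian $QJQ$ almost surely. Therefore $\delta(F)=\xi^\top SQ\hb-\Tr[QJ]$. Apply Lemma~\ref{lem:stein} conditionally and take expectations.
\end{proof}

\section{Lower bound under instability}\label{sec:lower}

We draw $\beta$ from a random codebook whose size is close to the capacity of the regression channel. The posterior then hesitates, with probability at least of order $n^{-1/2}$, between one codeword and all the others. An estimator that points toward that codeword has an error which the data cannot determine. The scale $\sqrt n$ is the channel dispersion familiar from coding theory \cite{PPV}. The main difficulty is to compare the size of this hesitation with the instability of the estimator, up to a constant. We do so by summing over the size of the codebook.

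Throughout, $r^2=1/(16\gamma)$ and $\nu$ is the uniform law on the sphere of radius $r$ in $\R^p$.

\subsection{Posterior weights near capacity}
Let $b_1,b_2,\dots$ be iid with law $\nu$. Define
\[
\ell_m=\frac{e^{-\|y-Xb_m\|^2/2}}{\int e^{-\|y-Xb\|^2/2}\,\nu(db)},\qquad
W_M=\frac{\ell_1}{\ell_1+\dots+\ell_M},\qquad
H_M=W_M\sqrt{1-W_M}.
\]
Under $\P_1$, let $y=Xb_1+\ep$. Under $\P_0$, let $(y,X)$ have the same law but be independent of all the $b_m$. Bayes' rule gives $d\P_1/d\P_0=\ell_1$. Under $\P_0$ the $\ell_m$ are iid with mean one given $(y,X)$.

\begin{lemma}\label{lem:tie}
For $n\ge8$ there is an integer $M$ with $2\le M\le2\exp(nr^2/2+13\sqrt n)$ such that
\[
\E_1H_M^6\ge2^{-34}\big(\E_1H_M+n^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the transition window.} The mutual information $I=\E_1\log\ell_1$ satisfies $0\le I\le\E\|Xb_1\|^2/2=nr^2/2$. Under $\P_1$ we have $\log\ell_1=-\|\ep\|^2/2-U$, where
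\[
U=\log\int e^{-\|\ep+X(b_1-b)\|^2/2}\,\nu(db).
\]
Write $\langle\cdot\rangle$ for the posterior average over $b$ under the prior $\nu$. The gradient of $U$ in $(\ep,X)$ has squared norm at most $(1+4r^2)\langle\|y-Xb\|^2\rangle$. The last factor has expectation $\E\|\ep\|^2=n$. By rotation invariance, conditioning on $b_1$ changes neither this expectation nor the law of $U$. The Gaussian Poincar\'e inequality gives $\Var U\le2n$. So $\log\ell_1$ has standard deviation at most $3\sqrt n$, and
\[
\P_1\big(|\log\ell_1-I|>12\sqrt n\big)\le1/16 .
\]
Put $M_1=\max(1,\lfloor e^{I-13\sqrt n}\rfloor)$ and $M_2=\lceil e^{I+13\sqrt n}\rceil$. Under $\P_1$, each $\ell_m$ with $m\ge2$ has mean one given $(y,X,b_1)$. Under $\P_0$, $W_M$ has mean $1/M$. As $e^{-\sqrt n}\le1/16$,
\[
\E_1(1-W_{M_1})\le\frac1{16}+(M_1-1)e^{-I+12\sqrt n}\le\frac18,\qquad
\E_1W_{M_2}\le\frac1{16}+\frac{e^{I+12\sqrt n}}{M_2}\le\frac18 .
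\]
Consequently
\begin{equation}\label{window}
\E_1W_{M_1}^2-\E_1W_{M_2}^2\ge\frac12,\qquad
\sum_{M=M_1}^{M_2-1}\frac1M\le1+\log\frac{M_2}{M_1}\le27\sqrt n .
\end{equation}

\emph{Step 2: adding one codeword.} Fix $M\ge1$. Write $W=W_M$, $W'=W_{M+1}$ and $w=\ell_{M+1}/(\ell_1+\dots+\ell_{M+1})$, so that $W'=W(1-w)$. The codewords $b_2,\dots,b_{M+1}$ are exchangeable under $\P_1$. Hence for every $F\ge0$,
\begin{equation}\label{exch}
\E_1[F(W')\,w]=\frac1M\,\E_1[F(W')(1-W')] .
\end{equation}
Since $W-W'\ge W'w$, we have $\sqrt{1-W'}-\sqrt{1-W}\ge W'w/(2\sqrt{1-W'})$. Taking expectations and using \eqref{exch},
\begin{equation}\label{tele1}
\frac{\E_1H_{M+1}}M\le2\,\E_1\big[\sqrt{1-W_{M+1}}-\sqrt{1-W_M}\big].
\end{equation}
In the other direction, we claim that
\[
\ell_1(W^2-W'^2)\le8\,\ell_1W'^2w+8\,\ell_{M+1}w^2W' .
\]
If $w\le1/2$ then $W\le2W'$, so $W^2-W'^2\le2W^2w\le8W'^2w$. If $w>1/2$ then the left side is at most $\ell_1\le8\ell_1w^3=8\ell_{M+1}w^2W'$. This proves the claim. The two terms on its right side have the same expectation under $\P_0$, as one sees by swapping $b_1$ and $b_{M+1}$. With \eqref{exch} this gives
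\begin{equation}\label{tele2}
\E_1\big[W_M^2-W_{M+1}^2\big]\le16\,\E_1[W'^2w]=\frac{16\,\E_1H_{M+1}^2}M .
\end{equation}

\emph{Step 3: summing over $M$.} Let $\mathcal S_q=\sum_{M=M_1}^{M_2-1}\E_1H_{M+1}^q/M$. Summing \eqref{tele1} gives $\mathcal S_1\le2$. Summing \eqref{tele2} and using \eqref{window} gives $\mathcal S_2\ge1/32$. By H\"older's inequality $\mathcal S_2^5\le\mathcal S_1^4\mathcal S_6$, so $\mathcal S_6\ge2^{-29}$. On the other hand,
\[
\sum_{M=M_1}^{M_2-1}\frac{\E_1H_{M+1}+n^{-1/2}}M\le2+27\le2^5 .
\]
Comparing the two sums term by term, some index in $\{M_1+1,\dots,M_2\}$ has the required property.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}
Take $M$ from Lemma~\ref{lem:tie}, and let $n$ be large in terms of $\gamma$. Let $\omega$ consist of $b_1,\dots,b_M$ together with independent uniform signs $\sigma_1,\dots,\sigma_M$. Given $\omega$, let $\pi_\omega$ be uniform on the $M$ codewords. The posterior weights are then $w_m=\ell_m/(\ell_1+\dots+\ell_M)$. Let $\bar\E$ average over $\omega$, $\beta\sim\pi_\omega$ and the data. By symmetry, for every $F\ge0$,
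\begin{equation}\label{nish}
\bar\E\sum_mw_mF(w_m)=\E_1F(W_M).
\end{equation}
With $\chi(w)=w^2(1-w)$, define the smooth estimator
\[
u=\frac1r\sum_m\sigma_m\,\chi(w_m)\,b_m ,
\qquad\text{and put}\qquad Y=\sum_m\chi(w_m).
\]
We have $\|u\|\le Y\le1$, and \eqref{nish} gives $\bar\E Y\le\E_1H_M$. Let $J_u$ be the Jacobian \eqref{J} of $u$. Define
\[
\mathcal V(\omega)=\E_{\pi_\omega}\Var\big(\|u-\beta\|^2\,\big|\,y,X\big),\qquad
\mathcal Q(\omega)=\E_{\pi_\omega}\Big[\|u\|^2+\frac{\|J_u\|_F^2}{n^2}\Big]+\frac1{\sqrt n}.
\]
The first is the smallest mean squared error with which the error of $u$ can be estimated under $\pi_\omega$.

\emph{Upper bound on $\mathcal Q$.} Let $\Gamma=\max_m\|y-Xb_m\|^2/n$. The gradient at $v=0$ of $-\|y-(X+\xi v^\top)b_m\|^2/2$ is $t_m=\xi^\top(y-Xb_m)\,b_m$, and $\|t_m\|\le n\sqrt\Gamma$. Therefore
\[
\|\nabla_vw_m\|=w_m\Big\|\sum_{l\ne m}w_l(t_m-t_l)\Big\|\le2n\sqrt\Gamma\,w_m(1-w_m).
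\]
As $|\chi'(w)|\le2w$ on $[0,1]$, it follows that $\|J_u\|_F\le4n\sqrt\Gamma\,Y$. Thus
\[
\|J_u\|_F^2/n^2\le16\big(8Y+(\Gamma-8)_+\big).
\]
Given $\omega$ and $\beta$, each $y-Xb_m$ has iid centered normal entries with variance at most $5/4$. So $\bar\E\exp(\|y-Xb_m\|^2/4)\le e^{n/2}$. For large $n$ we have $M\le e^{n/2}$, whence $\bar\E e^{n\Gamma/4}\le e^n$ and $\bar\E(\Gamma-8)_+\le e^{-n}$. Altogether
\begin{equation}\label{Qbound}
\bar\E\,\mathcal Q\le129\big(\E_1H_M+n^{-1/2}\big).
\end{equation}

\emph{Lower bound on $\mathcal V$.} All codewords have norm $r$, so $\mathcal V=4\,\E_{\pi_\omega}\Var(u^\top\beta\mid y,X)$. The posterior does not depend on the signs. Averaging over them removes the cross terms and turns the conditional variance into
\[
\sum_m\chi(w_m)^2\,\Var\big(b_m^\top\beta/r\,\big|\,y,X\big).
\]
Call the codebook separated if $b_m^\top b_l\le r^2/2$ for all $m\ne l$. The spherical cap bound shows that this fails with probability at most $M^2e^{-p/8}$. By the choice of $r$ and $p\ge n/\gamma$, this is at most $e^{-n/(32\gamma)}$ for large $n$. For a separated codebook, $b_m^\top\beta/r$ equals $r$ with posterior probability $w_m$ and is at most $r/2$ otherwise. Its variance is then at least $w_m(1-w_m)r^2/4$. By \eqref{nish},
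\[
\bar\E\,\mathcal V\ge r^2\Big(\E_1\big[W_M^4(1-W_M)^3\big]-e^{-n/(32\gamma)}\Big)\ge r^2\Big(\E_1H_M^6-e^{-n/(32\gamma)}\Big).
\]
Lemma~\ref{lem:tie} and \eqref{Qbound} now give $\bar\E\,\mathcal V\ge c(\gamma)\,\bar\E\,\mathcal Q$ for large $n$. Fix an $\omega$ with distinct codewords such that $\mathcal V\ge c(\gamma)\mathcal Q$.

\emph{Scaling.} Take $\pi=\pi_\omega$ and $\hb=\alpha u$ with $\alpha^2=L^2/(n\mathcal Q)$. Then $\E_\pi\|J\|_F^2\le\alpha^2n^2\mathcal Q=nL^2$. For finite $k$, the bounds $\|u\|\le1$, $\mathcal Q\ge n^{-1/2}$ and $L^2\le n^{1/2+1/k}$ give
\[
\E_\pi\|\hb\|^k\le\alpha^k\mathcal Q=(L^2/n)^{k/2}\mathcal Q^{-(k-2)/2}\le(L^2/n)^{k/2}\,n^{(k-2)/4}\le1 .
\]
For $k=\infty$ we have $\|\hb\|^2\le\alpha^2\le L^2/\sqrt n\le1$. So the pair $(\pi,\hb)$ is admissible, and
\[
\inf_{\check R}\E_\pi(\check R-R)^2=\alpha^2\mathcal V\ge c(\gamma)\,\frac{L^2}n .
\]
This completes the proof of Theorem~\ref{thm:minimax}. \qed

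\end{document}
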